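\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{obs}[thm]{Observation}
\newtheorem{rmk}[thm]{Remark}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\npm}{\mathcal{NPM}}
\newcommand{\Spl}{\mathbb{S}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\cat}{Cat}
\DeclareMathOperator{\area}{area}
\DeclareMathOperator{\wt}{wt}

\title{A short proof of the surface sum formula\\ for large-$N$ lattice Yang--Mills}
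\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Borga, Cao and Shogren-Knaak showed that, at strong coupling and in every dimension, the large-$N$ Wilson loop expectations of $\mathrm U(N)$ lattice Yang--Mills theory are sums over non-separable planar maps, weighted by products of signed Catalan numbers. We give a short self-contained proof of this theorem and of the refined master loop equation that accompanies it.

The new point is that each error term produced by peeling a map \emph{factors} as a product of two surface sums, which makes the cancellation of these terms immediate. The factorization comes from a parity argument on the hyperplane bisecting a lattice edge.
\end{abstract}

\tableofcontents

\section{Introduction}\label{sec:intro}

Lattice Yang--Mills theory replaces the connection of the continuum theory by random unitary matrices attached to the edges of $\ZZ^d$. A long-standing aim is to write its basic observables, the Wilson loop expectations, as sums over surfaces spanning the loops. See \cite{CPS} for the history and for such a formula at finite $N$.

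Borga, Cao and Shogren-Knaak \cite{BCS} found a much more explicit formula in the limit $N\to\infty$ at strong coupling. They proved it by checking that their surface sum solves the \emph{master loop equation}, a recursion that characterizes the limit. Peeling an edge off a surface produces the terms of this equation together with two families of error terms, and the hardest part of \cite{BCS} is to match these two families. Here we evaluate each family in closed form instead.

\begin{rmk}[\textsc{what is taken from} \cite{BCS}]
The formula, the plan of verifying the loop equation, and the peeling moves are due to \cite{BCS}. So is the use of the Catalan recursion to cancel surfaces. Our Lemma~\ref{lem:filling} is a dual form of \cite[Theorem 6.2]{BCS}, with a shorter proof, and the shift of the mark in Section~\ref{sec:mle-proof} is implicit in \cite[Lemma 7.1]{BCS}. No result of that paper is assumed. Apart from elementary planar topology, our only outside input is Tutte's count of planar maps.
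\end{rmk}

Sections~\ref{sec:background} and~\ref{sec:results} contain the definitions and the precise statements. Section~\ref{sec:largeN} reduces everything to the Factorization lemma~\ref{lem:factor}, which is proved in Sections~\ref{sec:filling} and~\ref{sec:factor}.

\subsection{Lattice Yang--Mills theory}

Fix $d\ge2$. Edges of $\ZZ^d$ are oriented. The reverse of $e$ is $e^{-1}$, and the underlying unoriented edge is $\bar e$. A \textbf{loop} $\ell$ is a closed lattice path, written as a word in the edges, and $|\ell|$ is its length. Backtracks are allowed, and so is the null loop $\emptyset$. A \textbf{string} is a finite family of loops. A \textbf{plaquette} is an oriented unit square, viewed as a loop with no preferred starting point. Let $\cP$ be the set of plaquettes, and let $\cP(e)$ consist of the $2(d-1)$ plaquettes that contain the letter $e$.

Given a finite $\Lambda\subset\ZZ^d$, attach a matrix $Q_e\in\mathrm U(N)$ to each edge of $\Lambda$, with $Q_{e^{-1}}=Q_e^{-1}$, and put $Q_{e_1\cdots e_n}=Q_{e_1}\cdots Q_{e_n}$. For $\beta\in\mathbb R$, the Yang--Mills measure is the probability measure whose density with respect to product Haar measure is proportional to
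\begin{equation}\label{eq:density}
\exp\Big(\beta N\sum_{p\in\cP,\ p\subset\Lambda}\Tr Q_p\Big).
\end{equation}
With $\tr=\frac1N\Tr$, the \textbf{Wilson loop expectation} of a string $s$ in $\Lambda$ is
\[
\phi_{\Lambda,N,\beta}(s):=\mathbb E[W_s],\qquad W_s:=\prod_{\ell\in s}\tr Q_\ell .
\]
These are the normalizations of \cite{BCS}. Note that $|W_s|\le1$.

\subsection{Informal statement of the main result}

\begin{thm}[\cite{BCS}; \textsc{informal statement}]
Let $|\beta|$ be small and let $\Lambda_N$ increase to $\ZZ^d$. Then $\phi_{\Lambda_N,N,\beta}(s)$ tends to $\prod_{\ell\in s}\phi(\ell)$, where $\phi(\ell)$ is an absolutely convergent sum over non-separable planar maps spanning $\ell$. The master loop equation holds for these sums even when the number of copies of each plaquette is prescribed.
\end{thm}

The precise statements are Theorems~\ref{thm:main} and~\ref{thm:mle}. Planar surface expansions of this model were proposed in physics by Kostov \cite{Kos} and by O'Brien and Zuber \cite{OZ}. The existence and factorization of the limit were first proved by Chatterjee \cite{Cha} for $\mathrm{SO}(N)$ and Jafarov \cite{Jaf} for $\mathrm{SU}(N)$; see \cite{SZZ} for a dynamical approach. The formula of \cite{BCS} is applied in dimension two in \cite{BCS2}, and other actions are treated in \cite{Lem1,Lem2}. We know of no proof of the formula other than the original one. Ours differs from it in three ways.
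\begin{enumerate}
\item Each error term equals the surface sum of the original loop times that of a single plaquette (Lemma~\ref{lem:factor}). This replaces the partitions and bijections of \cite[Section 7]{BCS}.
\item Non-separability is handled by one observation: among the edges to be glued, two consecutive ones are always joined by two paths that cannot both be cut (Lemma~\ref{lem:hyperplane}). This replaces the study of feasible pinchings, enclosure loops and arcs in \cite[Section 6]{BCS}.
\item Summability follows from counting planar maps, and convergence from one supremum bound. We need neither the norm estimates of \cite[Section 5.1.2]{BCS}, nor the uniqueness theorem of \cite{Cha}, nor invariance under backtrack erasure. The sum even converges absolutely map by map, without grouping terms.
\end{enumerate}
The methods in the third item are standard for matrix models \cite{GM,CGM}, and the Catalan majorant that we use is modelled on those of \cite{Cha}.

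\section{Background}\label{sec:background}

\subsection{Embedded maps and their dual diagrams}

We first recall the surfaces of \cite{BCS}. A \textbf{planar embedded map} with boundary $\ell$ is a connected map on the oriented sphere, together with a graph homomorphism to $\ZZ^d$, of the following kind. The faces are yellow or blue, and each edge borders one face of each color. One yellow face is external, and its clockwise boundary is sent to $\ell$. The clockwise boundary of every other yellow face is sent to a plaquette, and the boundary of every blue face is sent onto a single unoriented edge. As in \cite{BCS}, the edges of the external face are identified with the letters of $\ell$, so maps are rooted.

We work throughout with the dual graph. Its edges are called \textbf{links}, to distinguish them from lattice edges.

\begin{defn}\label{def:diagram}
A \textbf{diagram} for $\ell=e_1\cdots e_n$ is a finite connected graph drawn on the oriented sphere, up to orientation-preserving homeomorphism. Each link joins a yellow vertex to a blue vertex and is labeled by an oriented lattice edge, subject to these rules.
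\begin{enumerate}
\item One yellow vertex is the \textbf{root}. Its links are numbered $1,\dots,n$ clockwise and are labeled $e_1,\dots,e_n$.
\item The labels around any other yellow vertex, read clockwise, form a plaquette. We call it a \textbf{plaquette vertex}.
\item The labels around a blue vertex alternate between some $e$ and $e^{-1}$. We call $\bar e$ its \textbf{type}.
\end{enumerate}
For an unoriented lattice edge $f$, let $D-f$ be the diagram $D$ with all blue vertices of type $f$, and their links, deleted. We call $D$ \textbf{non-separable} if $D-f$ is connected for every $f$.
\end{defn}

A corner of a yellow vertex lies between two consecutive letters of a loop. It therefore determines a lattice vertex, its \textbf{position}.

\begin{obs}\label{obs:position}
All yellow corners of a face have the same position. Indeed, walking around the face, we leave a corner at position $x$ along a link whose label starts at $x$. By rule 3 we return along a link with the inverse label, which ends at $x$.
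\end{obs}

Thus the labels define a homomorphism from the dual of $D$ to $\ZZ^d$, and duality is a bijection between diagrams and planar embedded maps. Non-separability as defined above is exactly the condition in \cite[Definition 3.2]{BCS}.

A \textbf{plaquette assignment} is a finitely supported function $K:\cP\to\NN$. Let $\npm(\ell,K)$ be the finite set of non-separable diagrams for $\ell$ having $K(p)$ plaquette vertices that read $p$, for each $p$. The number of plaquette vertices of $D$ is $\area(D)$. With $\cat(k)=\frac1{k+1}\binom{2k}{k}$, set
\[
w_k:=(-1)^{k-1}\cat(k-1),\qquad w_\infty(D):=\prod_{B\text{ blue}}w_{\deg(B)/2}.
\]
The Catalan recursion says that
\begin{equation}\label{eq:catalan}
w_k+\sum_{i=1}^{k-1}w_iw_{k-i}=\one_{\{k=1\}},\qquad k\ge1.
\end{equation}
The only diagram for $\emptyset$ is a single vertex. It has weight $1$, in agreement with the convention of \cite{BCS}.

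\subsection{Finite-\texorpdfstring{$N$}{N} master loop equation}

Let $\ell=e\pi$ be a non-null loop. The \textbf{splittings} of $\ell$ at its first letter form two multisets. Each way of writing $\ell=e\pi_1e\pi_2$ contributes the pair $(e\pi_1,e\pi_2)$ to $\Spl_+(\ell)$. Each way of writing $\ell=e\pi_1e^{-1}\pi_2$ contributes the pair $(\pi_1,\pi_2)$ to $\Spl_-(\ell)$. The \textbf{deformations} are
\[
\ell\ominus p:=\nu\pi\quad\text{for }p=\nu e^{-1}\in\cP(e^{-1}),\qquad
\ell\oplus q:=e\nu e\pi\quad\text{for }q=e\nu\in\cP(e).
\]
For a function $F$ on strings and a string $s=(\ell,s')$, define
\[
\cL F(s):=\sum_{\Spl_-(\ell)}F(\ell_1,\ell_2,s')-\sum_{\Spl_+(\ell)}F(\ell_1,\ell_2,s')
+\beta\!\!\sum_{p\in\cP(e^{-1})}\!\!F(\ell\ominus p,s')-\beta\!\sum_{q\in\cP(e)}\!F(\ell\oplus q,s'),
\]
where $(\ell_1,\ell_2)$ runs over the indicated splittings. The next lemma is well known (see \cite{Cha} and \cite[Theorem 5.7]{CPS}). We include its short proof.

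\begin{lem}[\textsc{master loop equation for finite $N$}]\label{lem:finiteN}
If $\Lambda$ contains $s=(\ell,s')$ and all plaquettes through $\bar e$, then
$|\phi_{\Lambda,N,\beta}(s)-\cL\phi_{\Lambda,N,\beta}(s)|\le N^{-2}\sum_{\ell'\in s'}|\ell'|$.
\end{lem}

\begin{proof}
For a matrix $X$, let $\partial_X$ be the derivation with $\partial_XQ_e=XQ_e$ and $\partial_XQ_{e^{-1}}=-Q_{e^{-1}}X$ that kills the other edge matrices. By invariance of Haar measure, the Haar integral of $\partial_XF$ vanishes for skew-Hermitian $X$, and hence for all $X$ by linearity. Take $X$ to be the matrix unit $E_{ij}$, take $F$ to be the product of $(Q_\ell)_{ij}W_{s'}$ and \eqref{eq:density}, and sum over $i,j$ using
\[
\sum_{i,j}(AE_{ij}B)_{ij}=\Tr A\,\Tr B,\qquad \sum_{i,j}A_{ij}\Tr(E_{ij}B)=\Tr(AB).
\]
Differentiating the first letter of $\ell$ gives $N^2W_s$. Each other letter $e^{\pm1}$ of $\ell$ gives $\pm N^2W_{(\ell_1,\ell_2,s')}$, for the corresponding splitting in $\Spl_\pm(\ell)$. The density gives $\beta N^2W_{(\ell\oplus q,s')}$ for each $q\in\cP(e)$ and $-\beta N^2W_{(\ell\ominus p,s')}$ for each $p\in\cP(e^{-1})$. Each letter $e^{\pm1}$ of $s'$ gives, up to sign, a product of normalized traces of unitary matrices, which has modulus at most $1$. The sum of all these terms has expectation zero. Divide by $N^2$.
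\end{proof}

\section{Main results}\label{sec:results}

\subsection{The large-\texorpdfstring{$N$}{N} limit as a sum over planar surfaces}

For a loop $\ell$ and a plaquette assignment $K$, put
\[
\phi^K(\ell):=\sum_{D\in\npm(\ell,K)}\beta^{\area(D)}w_\infty(D).
\]

\begin{thm}[{\cite[Theorem 3.4]{BCS}}; \textsc{surface sum formula}]\label{thm:main}
Let $|\beta|\le\beta_0(d):=2^{-55}/d$. For every loop $\ell$, the series $\phi(\ell):=\sum_K\phi^K(\ell)$ converges absolutely. For every increasing sequence of finite sets $\Lambda_N$ with union $\ZZ^d$ and every string $s$,
\[
\lim_{N\to\infty}\phi_{\Lambda_N,N,\beta}(s)=\prod_{\ell\in s}\phi(\ell).
\]
\end{thm}

We have not tried to optimize $\beta_0(d)$.

\subsection{The master loop equation for surface sums}

Write $K\setminus p$ for $K$ with one copy of $p$ removed, and let $\phi^{K\setminus p}:=0$ if $K(p)=0$.

\begin{thm}[{\cite[Theorem 3.6]{BCS}}; \textsc{master loop equation at fixed $K$}]\label{thm:mle}
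For every $\beta\in\mathbb R$, every non-null loop $\ell=e\pi$ and every plaquette assignment $K$,
\begin{align*}
\phi^K(\ell)={}&\sum_{\Spl_-(\ell)}\ \sum_{K_1+K_2=K}\phi^{K_1}(\ell_1)\phi^{K_2}(\ell_2)
-\sum_{\Spl_+(\ell)}\ \sum_{K_1+K_2=K}\phi^{K_1}(\ell_1)\phi^{K_2}(\ell_2)\\
&+\beta\sum_{p\in\cP(e^{-1})}\phi^{K\setminus p}(\ell\ominus p)-\beta\sum_{q\in\cP(e)}\phi^{K\setminus q}(\ell\oplus q).
\end{align*}
\end{thm}

Since $\phi^K(\ell)$ does not depend on the starting point of $\ell$, this gives the equation at every letter of $\ell$. Its sum over $K$ is \eqref{eq:summed} below.\footnote{This is \cite[Corollary 3.8]{BCS}, where the two splitting sums are interchanged by a misprint.}

\section{The large-\texorpdfstring{$N$}{N} limit and the master loop equation}\label{sec:largeN}

We first deduce Theorem~\ref{thm:main} from Theorem~\ref{thm:mle}. We then prove Theorem~\ref{thm:mle}, assuming the Factorization lemma.

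\subsection{Absolute summability}

\begin{lem}\label{lem:summable}
If $|\beta|\le\beta_0(d)$, then $\sum_D|\beta|^{\area(D)}|w_\infty(D)|\le2\cdot24^{|\ell|}$, where $D$ ranges over all diagrams for $\ell$.
\end{lem}

\begin{proof}
A diagram of area $A$ has $m=|\ell|+4A$ links. By Tutte \cite{Tut}, the number of rooted planar maps with $m$ edges is $\frac{2}{m+2}3^m\cat(m)\le12^m$. Given the map, reveal the labels by exploring outward from the root. One label at a blue vertex determines the others, and one label at a plaquette vertex leaves at most $2d$ choices. So there are at most $12^m(2d)^A$ diagrams of area $A$. The blue degrees sum to $m$ and $|w_k|\le4^k$, so $|w_\infty(D)|\le2^m$. The sum is therefore at most $24^{|\ell|}\sum_{A\ge0}(2d\cdot24^4|\beta|)^A$, and $2d\cdot24^4|\beta|\le\frac12$.
\end{proof}

\subsection{Wilson loop expectations in the large-\texorpdfstring{$N$}{N} limit}

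\begin{proof}[Proof of Theorem~\ref{thm:main} assuming Theorem~\ref{thm:mle}]
Absolute convergence follows from Lemma~\ref{lem:summable}. Put $\phi(s):=\prod_{\ell\in s}\phi(\ell)$. Summing Theorem~\ref{thm:mle} over $K$ and multiplying by $\phi(s')$ gives
\begin{equation}\label{eq:summed}
\phi(s)=\cL\phi(s)\qquad\text{for }s=(\ell,s'),\ \ell\ne\emptyset .
\end{equation}
Let $R=2^{11}$, and define $g(0)=1$ and $g(n)=R^{n-1}\cat(n-1)$ for $n\ge1$. Then
\begin{equation}\label{eq:g}
g(n)\le g(n+1)\le4R\,g(n),\qquad \sum_{i=1}^{n-1}g(i)g(n-i)\le\frac{g(n)}{R}.
\end{equation}
Moreover $g(n)\ge2\cdot24^n$ for $n\ge2$, so $|\phi(\ell)|\le g(|\ell|)$ for every loop. Set
\[
g(s):=\prod_{\ell\in s}g(|\ell|),\qquad
\Delta(s):=\limsup_{N\to\infty}|\phi_{\Lambda_N,N,\beta}(s)-\phi(s)|,\qquad
\theta:=\sup_s\frac{\Delta(s)}{g(s)}\le2 .
\]
If all loops of $s$ are null, then $\Delta(s)=0$. Otherwise write $s=(\ell,s')$ with $n=|\ell|\ge2$. For $1\le i\le n-1$, letter number $i+1$ of $\ell$ gives at most one splitting, and its two loops have lengths at most $i$ and $n-i$. There are at most $4d$ deformations, each of length at most $n+4$. Subtracting \eqref{eq:summed} from the equation in Lemma~\ref{lem:finiteN} and using \eqref{eq:g}, we get
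\[
\Delta(s)\le\theta\,g(s)\Big(\frac1R+4d|\beta|(4R)^4\Big)\le\frac34\,\theta\,g(s).
\]
Hence $\theta\le\frac34\theta$, and so $\theta=0$.
\end{proof}

\subsection{Peeling a diagram}\label{sec:peeling}

Introduce commuting variables $(t_p)_{p\in\cP}$. Let $\wt(D)$ be $w_\infty(D)$ times one factor $t_p$ for each plaquette vertex reading $p$, and form the formal power series
\[
\Phi(\ell):=\sum_{D\text{ non-separable for }\ell}\wt(D).
\]
From now on $e$ is a fixed lattice edge, going from $x$ to $y$.

Suppose that $\rho_1\rho_2$ is a loop, where $\rho_1,\rho_2$ are nonempty paths with endpoints in $\{x,y\}$. In a diagram for this loop, the two root corners that separate $\rho_1$ from $\rho_2$ are the \textbf{junction corners}. Let $\Psi(\rho_1,\rho_2)$ be the total weight of the non-separable diagrams $D$ for $\rho_1\rho_2$ whose junction corners lie in the same face of $D-\bar e$. These are the error terms.

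We use two elementary facts. First, two graphs joined at one vertex form a connected graph if and only if both are connected. Second, splitting a vertex of a connected plane graph at two corners disconnects the graph if and only if these corners lie in the same face.

\begin{prop}[\textsc{peeling}]\label{prop:peeling}
For $\ell=e\pi$,
\begin{align*}
\Phi(\ell)={}&\sum_{\Spl_-(\ell)}\Phi(\ell_1)\Phi(\ell_2)-\sum_{\Spl_+(\ell)}\Phi(\ell_1)\Phi(\ell_2)\\
&+\sum_{p=\nu e^{-1}}t_p\big[\Phi(\nu\pi)-\Psi(\nu,\pi)\big]-\sum_{q=e\nu}t_q\big[\Phi(e\nu e\pi)-\Psi(e\nu,e\pi)\big].
\end{align*}
\end{prop}

\begin{proof}
Let $r$ be the first root link of a diagram $D$ for $\ell$. Let $B$ be its blue end, of degree $2k$. In $\wt(D)$, replace the factor $w_k$ of $B$ by $\one_{\{k=1\}}-\sum_{i=1}^{k-1}w_iw_{k-i}$, using \eqref{eq:catalan}. We index the resulting terms by a second link $h$ at $B$. If $k=1$, then $h$ is the other link, labeled $e^{-1}$, and the sign is $+$. If $k\ge2$, the $i$-th term has sign $-$ and is indexed by the link $2i$ steps clockwise from $r$. In this case $h$ runs over all other links of $B$ labeled $e$. Thus $\Phi(\ell)$ is a signed sum over pairs $(D,h)$ with $D$ non-separable.

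Slit the sphere along $r\cup h$. This cuts $B$ into two halves, one on each lip of the slit. Close each lip by folding it at its half of $B$, so that its two links become one. If $k\ge2$, we label both folded links $e$. The halves are then blue vertices of degrees $2i$ and $2k-2i$, whose weight is the required $w_iw_{k-i}$. If $k=1$, the halves are leaves, and we erase them with their links.

Explicitly, the clockwise order $(r\,a\,h\,b)$ at $B$, where $a$ and $b$ are sequences of links, becomes $(r\,a),(h\,b)$ if $k\ge2$ and disappears if $k=1$. The orders at the yellow ends change as follows.
\[
\begin{array}{c|c|c}
 & h\text{ ends at the root} & h\text{ ends at a plaquette vertex}\\ \hline
k=1 & (r\,\pi_1\,h\,\pi_2)\ \to\ (\pi_1),\,(\pi_2) & (r\,\pi),\,(h\,\nu)\ \to\ (\nu\,\pi)\\
k\ge2 & (r\,\pi_1\,h\,\pi_2)\ \to\ (r\,\pi_2),\,(h\,\pi_1) & (r\,\pi),\,(h\,\nu)\ \to\ (r\,\nu\,h\,\pi)
\end{array}
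\]

\noindent\underline{\textbf{Case 1:} $h$ ends at the root.} Then $r\cup h$ is a closed curve, and we obtain diagrams $D_1,D_2$ for the two loops of a splitting. Every pair of diagrams for these loops arises exactly once. To go back, restore the two leaves if $k=1$, slit the two folded links, and sew the slits to each other.

The graph $D-\bar e$ consists of $D_1-\bar e$ and $D_2-\bar e$ joined at their roots. For $f\ne\bar e$, the same is true of $D-f$, $D_1-f$ and $D_2-f$ once $r$, $h$ and the folded links are contracted, and contraction does not affect connectedness. So $D$ is non-separable if and only if $D_1$ and $D_2$ are. This gives the first line of the formula.

\medskip
\noindent\underline{\textbf{Case 2:} $h$ ends at a plaquette vertex.} This vertex merges with the root, which accounts for the factor $t_p$ or $t_q$. We obtain one diagram $D'$, for $\nu\cdot\pi$ if $k=1$ and for $e\nu\cdot e\pi$ if $k\ge2$. For $f\ne\bar e$, the graphs $D-f$ and $D'-f$ agree after the same contractions as above. The graph $D-\bar e$ is obtained from $D'-\bar e$ by splitting the root at the junction corners. So $D$ is non-separable if and only if $D'$ is non-separable and its junction corners lie in different faces of $D'-\bar e$.

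Every such $D'$ arises exactly once. Indeed, after restoring the leaves if $k=1$, the two folded links lie in different faces of $D'-\bar e$, so their blue ends are distinct. They therefore form a path through the root. Slitting along this path and folding each lip at its half of the root undoes the move. This gives the second line.
\end{proof}

\subsection{The surface sums satisfy the master loop equation}\label{sec:mle-proof}

For a path $\rho$ with endpoints in $\{x,y\}$, let $\hat\rho$ be whichever of $\rho$, $\rho e$, $\rho e^{-1}$ is a loop. The following lemma is proved in Section~\ref{sec:factor}.

\begin{lem}[\textsc{factorization}]\label{lem:factor}
$\Psi(\rho_1,\rho_2)=\Phi(\hat\rho_1)\,\Phi(\hat\rho_2)$.
\end{lem}

\begin{proof}[Proof of Theorem~\ref{thm:mle} assuming Lemma~\ref{lem:factor}]
The lemma gives $\Psi(\nu,\pi)=\Phi(p)\Phi(\ell)$ for $p=\nu e^{-1}$, and $\Psi(e\nu,e\pi)=\Phi(q)\Phi(\ell)$ for $q=e\nu$. So the error terms in Proposition~\ref{prop:peeling} add up to
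\[
\Phi(\ell)\Big(\sum_{q\in\cP(e)}t_q\Phi(q)-\sum_{p\in\cP(e^{-1})}t_p\Phi(p)\Big).
\]
The first sum is the total weight of the non-separable diagrams in which every yellow vertex is a plaquette vertex and one link labeled $e$ is marked. The second is the same with a marked link labeled $e^{-1}$. Moving the mark one step clockwise around its blue end is a weight-preserving bijection between these two families. Hence the error terms cancel. In what remains of Proposition~\ref{prop:peeling}, take the coefficient of $\prod_pt_p^{K(p)}$ and multiply it by $\beta^{\sum_pK(p)}$.
\end{proof}

\section{Cancellations for fillings of a hole}\label{sec:filling}

An \textbf{open diagram} $G$ is defined like a diagram, except that yellow vertices may also carry \textbf{legs}. A leg is a half-link labeled $e$ or $e^{-1}$ that has no blue end. Legs count as links in rules 1 and 2 of Definition~\ref{def:diagram}, and they all point into one distinguished face, the \textbf{hole}. We define $\wt(G)$, $G-f$ and non-separability as before, ignoring the legs. Two legs are \emph{connected} in a subgraph if their yellow ends are.

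Since $G$ is connected, the hole is a disk and the legs are cyclically ordered around it. As in Observation~\ref{obs:position}, the position of the corners along the hole changes only when we pass a leg, where it switches between $x$ and $y$. In particular, the labels of the legs alternate.

\subsection{Two consecutive legs that cannot be separated}

\begin{lem}[\textsc{hyperplane lemma}]\label{lem:hyperplane}
If $G$ has legs, then it has two consecutive legs that are connected in $G-f$ for every $f\ne\bar e$.
\end{lem}

\begin{proof}
Let $\Pi$ be the set of unoriented lattice edges that cross the hyperplane bisecting $e$ perpendicularly. Let $H$ be $G$ with all blue vertices of type outside $\Pi$ deleted. A loop crosses the hyperplane an even number of times, so every vertex of $H$ has even degree when legs are counted. Hence each component of $H$ carries an even number of legs.

By planarity, the components of $H$ induce a non-crossing partition of the legs. Every non-crossing partition has a block made of consecutive elements, and here this block has at least two. So two consecutive legs are joined by a path whose blue vertices all have types in $\Pi$.

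These two legs are also joined by the part of the boundary of the hole between them. Its yellow corners share one position, $x$ or $y$, so the types of its blue vertices all contain that endpoint of $e$. The only edge of $\Pi$ containing an endpoint of $e$ is $\bar e$. Thus, for $f\ne\bar e$, at least one of the two paths survives in $G-f$.
\end{proof}

\subsection{The sum over all fillings}

A \textbf{filling} of $G$ is a non-crossing partition $P$ of its legs such that the labels alternate around each block. Joining each block to a new blue vertex inside the hole gives a diagram $G_P$.

\begin{lem}[\textsc{filling lemma}]\label{lem:filling}
For every open diagram $G$,
\[
\sum_{P:\ G_P\text{ non-separable}}\wt(G_P)=\wt(G)\,\one_{\{G\text{ is non-separable}\}}.
\]
\end{lem}

Without the non-separability conditions, this would be the moment--cumulant formula for the moments $\tau((uu^*)^k)=1$ of a Haar unitary $u$, whose alternating free cumulants are the $w_k$ \cite[Lecture 15]{NS}.

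\begin{proof}
We use induction on the number of legs, the case of no legs being trivial. Otherwise take the legs $a,b$ given by Lemma~\ref{lem:hyperplane}, and list all the legs in cyclic order, starting with $b$ and ending with $a$. Adding a connection between $a$ and $b$ through blue vertices of type $\bar e$ never affects non-separability. Indeed, it is invisible when type $\bar e$ is deleted, and redundant when any other type is deleted.

For a filling $P$, let $P^*$ be obtained by merging the blocks of $a$ and $b$, if they differ. In that case the whole block of $b$ precedes the block of $a$, since $P$ is non-crossing. So $P^*$ is again a filling. By the previous paragraph, $G_P$ is non-separable if and only if $G_{P^*}$ is.

Now group the fillings according to $P^*$, and let $2j$ be the size of the block of $P^*$ containing $a$ and $b$. The group consists of $P^*$ and of the $j-1$ fillings obtained by cutting this block after its first $2i$ legs, for $1\le i\le j-1$. Its total weight has the factor $w_j+\sum_{i=1}^{j-1}w_iw_{j-i}$, which vanishes by \eqref{eq:catalan} unless $j=1$.

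So only the fillings having $\{a,b\}$ as a block contribute. They are the fillings of the open diagram $G'$ obtained by joining $a$ and $b$ to a new blue vertex of degree two. This $G'$ has two legs fewer than $G$ and the same weight, and it is non-separable if and only if $G$ is. The induction hypothesis completes the proof.
\end{proof}

\section{Proof of the Factorization lemma}\label{sec:factor}

Call an open diagram \textbf{clean} if no blue vertex of type $\bar e$ lies on the boundary of its hole. The Filling lemma lets us replace diagrams by clean open diagrams.

\begin{lem}[\textsc{opening a face}]\label{lem:opening}
Fix a non-null loop, and let $C$ be a set of one or two corners of the root. Then
\[
\sum_{\substack{D\text{ non-separable}\\ C\text{ lies in one face of }D-\bar e}}\wt(D)
\;=\sum_{\substack{G\text{ clean and non-separable}\\ C\text{ lies in the hole}}}\wt(G).
\]
\end{lem}

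\begin{proof}
Given $D$ on the left, let $F$ be the face of $D-\bar e$ containing $C$. Delete the blue vertices inside $F$ and keep their links as legs. This gives a clean open diagram $G$ with hole $F$, and a filling $P$ with $D=G_P$. Conversely, the hole of a clean open diagram $G$ is a face of $G-\bar e=G_P-\bar e$ for every filling $P$. So if $C$ lies in the hole and $G_P$ is non-separable, this procedure applied to $G_P$ returns $G$ and $P$. Now sum over $P$ for each $G$, using Lemma~\ref{lem:filling}.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:factor}]
By Lemma~\ref{lem:opening}, $\Psi(\rho_1,\rho_2)$ is the total weight of the clean non-separable open diagrams $G$ for $\rho_1\rho_2$ with both junction corners in the hole. By the same lemma with a single corner, $\Phi(\hat\rho_i)$ is the total weight of the clean non-separable open diagrams $G_i$ for $\hat\rho_i$ whose base corner lies in the hole. The base corner is the root corner between the last letter and the first. If $\hat\rho_i\ne\rho_i$, then the added letter $e^{\pm1}$ borders this corner, so it is a leg because $G_i$ is clean.

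Given $G$, draw an arc through the hole from one junction corner to the other. It closes up at the root, and so cuts $G$ into two connected pieces whose roots read $\rho_1$ and $\rho_2$. Each piece inherits a hole, which contains its legs and the corner along which its root was cut. If $\hat\rho_i\neq\rho_i$, insert the missing letter in that corner as a leg. This produces a pair $(G_1,G_2)$. Conversely, given such a pair, remove the added legs and join the two roots at their base corners, so that the two holes merge.

These constructions are inverse to each other, they preserve cleanness, and $\wt(G)=\wt(G_1)\wt(G_2)$. For every $f$, the graph $G-f$ consists of $G_1-f$ and $G_2-f$ joined at their roots. So $G$ is non-separable if and only if $G_1$ and $G_2$ are. Summing over all pairs gives $\Psi(\rho_1,\rho_2)=\Phi(\hat\rho_1)\Phi(\hat\rho_2)$.
\end{proof}

This completes the proofs of Theorems~\ref{thm:main} and~\ref{thm:mle}.

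\end{document}
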